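\documentclass[oneside, 12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, bm, enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\Zt}{\mathsf{Z}_2}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\QGL}{\mathsf{QGL}}
\newcommand{\QRC}{\mathsf{QRC_1}}
\newcommand{\QPL}{\mathsf{QPL}}
\newcommand{\SQPL}{\mathsf{SQPL}}
\newcommand{\QPC}{\mathsf{QPC}}
\newcommand{\RFN}{\mathrm{RFN}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Prf}{\mathrm{Prf}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\En}{\mathrm{En}}
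\newcommand{\Rf}{\mathrm{Rf}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\Std}{\mathrm{Std}}
\newcommand{\Tar}{\mathrm{Tar}}
\newcommand{\Lbf}{\mathcal{L}_{\Box,\forall}}
\newcommand{\LT}{\mathcal{L}_T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\gn}[1]{\ulcorner #1 \urcorner}
\renewcommand{\vec}[1]{\bm{#1}}

\title{Escaping Vardanyan's Theorem\\ without Shrinking the Language}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Vardanyan's Theorem, the quantified provability logic $\QPL(\PA)$ has no computable axiomatization. The known escapes give up most of the modal language, or quantification into the box. We keep both, together with Gödel's provability predicate. We show that $\QPL(\PA)$ is not closed under substitution, and we determine the principles that survive both substitution and the addition of eliminable new symbols to $\PA$. They are the theorems of an explicit, computably axiomatized extension of $\QGL$, and one conservative extension of $\PA$ supplies counterexamples to all other sentences. The same holds for second-order arithmetic, for $\ZF$, and for the c.e.~extensions of these theories. When $T$ extends second-order arithmetic or $\ZF$, we also recover $\QPL(T)$ itself by one infinitary rule. For such $T$, the substitution-closed part of $\QPL(T)$ is c.e.~if $T$ is inconsistent with its uniform reflection schema, and $\Pi^0_2$ complete otherwise.
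\end{abstract}

\section{Introduction}

Many facts about formal provability are established by arguments that never look inside the sentences involved. Solovay \cite{Solovay} showed that we know all the propositional facts of this kind. If $\Box$ is read as provability in Peano Arithmetic ($\PA$), then the modal formulas that $\PA$ proves under every reading of their atoms are the theorems of the logic $\GL$.

The corresponding question for the language $\Lbf$ of quantified modal logic concerns the set
\[
 \QPL(T) := \{A \in \Lbf \mid T \vdash A^* \text{ for every realization } \cdot^*\},
\]
where a realization sends each $n$-ary predicate letter to a formula of the theory $T$ with $n$ free variables. Here the answers have been negative. Montagna \cite{Montagna} showed that $\QGL$, the predicate version of $\GL$, is incomplete. Artemov \cite{Artemov} showed that the always true sentences do not form an arithmetical set. Vardanyan \cite{Vardanyan} and McGee \cite{McGee} proved that $\QPL(\PA)$ is $\Pi^0_2$ complete, and Visser and de Jonge \cite{VdJ} extended this to a wide class of theories.

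There are some positive results. Artemov and Japaridze \cite{AJ} embedded finite Kripke models into arithmetic, which settles the one-variable fragment; Kogure and Kurahashi \cite{KK} have adapted their method to other provability predicates. Yavorsky \cite{Yavorsky} obtained completeness for a box that binds all variables in its scope. De Almeida Borges and Joosten \cite{Escape}, whose paper is our starting point, proved that the decidable calculus $\QRC$ axiomatizes the strictly positive fragment. That fragment has since been shown to be $\mathsf{NP}$ complete \cite{Ned}, and its counterparts for Heyting Arithmetic and for truth have been determined \cite{BJHA, JPdJ}. None of these results axiomatizes a provability logic in the whole of $\Lbf$.

We do so by asking more of a provability principle. A propositional principle remains valid when formulas are substituted for its atoms. It also remains valid when $\PA$ is conservatively given new vocabulary. In the quantified case both properties fail. It turns out that, if we insist on both, Solovay's Theorem has a first-order counterpart.

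Let $\SQPL(T)$ be the set of sentences all of whose substitution instances are in $\QPL(T)$. It is the largest part of $\QPL(T)$ that is closed under substitution. Call an expansion of $T$ by new relation symbols and axioms \emph{eliminable} if, verifiably in $\PA$, the new symbols can be defined away in each single proof. We introduce a computably axiomatized modal calculus $\QPC(T)$. We also single out an eliminable expansion $T^+$, which adds to $T$ the uniform Tarski biconditionals and the statement that there is a nonstandard number.

\begin{maintheorem}
Let $T$ be $\PA$, second-order arithmetic $\Zt$, $\ZF$, or a c.e.~extension of one of them. For every sentence $A$ of $\Lbf$, the following are equivalent:
\begin{enumerate}[label=(\roman*), nosep]
 \item $\QPC(T) \vdash A$;
 \item $A \in \SQPL(U)$ for every eliminable expansion $U$ of $T$;
 \item $A \in \SQPL(T^+)$.
\end{enumerate}
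\end{maintheorem}

Neither closure condition is enough on its own: for $\PA$, each of them alone leaves a $\Pi^0_2$ hard set (Theorem~\ref{thm:both}).

The method also describes the logics of $T$ itself. Suppose that $T$ extends $\Zt$ or $\ZF$.
\begin{itemize}
 \item Both $\QPL(T)$ and $\SQPL(T)$ are obtained from our calculus by one application of an infinitary rule (Theorem~\ref{thm:omega}). As a consequence, $\ZF$, $\ZFC$, $\ZFC+\CH$ and $\ZFC+\neg\CH$ have the same quantified provability logic.
 \item $\SQPL(T)$ is c.e.~if $T$ is inconsistent with its uniform reflection schema, and $\Pi^0_2$ complete otherwise (Theorem~\ref{thm:dichotomy}). The first case includes a finite extension of $\ZFC$ that has the same theorems of second-order arithmetic as $\ZFC$.
\end{itemize}
For extensions of $\PA$, the infinitary rule and the dichotomy apply to the \emph{monodic} sentences, in which at most one variable is free under each box \cite{WZ}.

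Two limitations should be stated. The calculus $\QPC(T)$ is undecidable and has the arithmetic of $T$ built in; some dependence on $T$ is to be expected from \cite{Montagna, Kurahashi}. Also, $T^+$ is $\omega$-inconsistent, although it proves nothing new in the language of $T$. This cannot be avoided, because Theorem~\ref{thm:dichotomy} shows that $\SQPL(U)$ is $\Pi^0_2$ complete for every $\omega$-consistent $U$ among the theories we consider.

Our completeness proof uses no Kripke models. It starts from a c.e.~set that is meant to list the provable instances of the boxed subformulas of $A$, and builds a realization for which that list is correct. The fixed point that does this adapts Lindström's method for making interpretations faithful \cite[Chapter~6]{Lindstrom}. The axiom that provability is c.e.~is modeled on principles that Reinhardt \cite{Reinhardt} studied in epistemic arithmetic. Our lower bounds adapt arguments of Artemov and Vardanyan (see \cite[Chapter~17]{Boolos}) and the usual proof that interpretability over $\PA$ is $\Pi^0_2$ complete (see \cite{Lindstrom}).

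\subsection{Overview of the paper}

Section~\ref{sec:theories} fixes the semantics and Section~\ref{sec:calculus} presents the calculus. Section~\ref{sec:realizing} contains the central construction, and Section~\ref{sec:completeness} derives the Main Theorem from it. Section~\ref{sec:notruth} treats the cases in which no truth predicate is needed. The lower bounds are in Section~\ref{sec:limits}, and Section~\ref{sec:future} lists some open questions.

\section{Theories, realizations, and substitution}
\label{sec:theories}

Our \emph{base theories} are $\PA$, $\Zt$ and $\ZF$. Each is taken to have a sort of natural numbers carrying the language of arithmetic; for $\ZF$ this is a definitional extension. Displayed variables range over numbers. Formulas that we put under a box, or substitute for a relation symbol, have no free variables of any other sort.

A \emph{theory} $T$ arises from a base theory in three steps. We add a primitive recursive, possibly empty, set of relation symbols on numbers. We extend the axiom schemata of the base theory to the resulting language $\LT$. Finally, we add a primitive recursive set of further axioms. The description of these steps is part of the theory. By Craig's trick this covers every c.e.~extension of a base theory. Every theory proves induction for all its formulas. No soundness is assumed.

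We write $\Box_T\varphi$ for the usual $\Sigma^0_1$ formula saying that $T$ proves the result of putting numerals for the free variables of $\varphi$. Thus $\Box_T\varphi$ and $\varphi$ have the same free variables. We freely use the Löb conditions and provable $\Sigma^0_1$ completeness, with free variables \cite{Boolos, HP}. Induction on $m$ gives
\begin{equation}\label{eq:barcan}
 \forall y{<}m\ \Box_T \varphi \to \Box_T\, \forall y{<}m\ \varphi .
\end{equation}
Löb's rule also holds with free variables: if $T \vdash \Box_T\varphi(e) \to \varphi(e)$, then $T \vdash \Box_T \forall e\,\varphi \to \forall e\,\varphi$, and so $T \vdash \forall e\,\varphi$.

The language $\Lbf$ has predicate letters, Boolean connectives, quantifiers and $\Box$. Identity may be included, in which case it is read as identity; our lower bounds do not use it. A \emph{realization in $T$} assigns an $\LT$-formula $P^*(\vec x)$ to each letter $P(\vec x)$. It commutes with connectives and quantifiers, and $(\Box C)^* := \Box_T C^*$. As usual, $P^*$ has no free variables besides $\vec x$, and $\QPL(T)$ is the set of sentences that $T$ proves under all realizations. In a \emph{realization with a parameter}, the formulas $P^*(z, \vec x)$ may share one more free variable $z$.

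A \emph{substitution instance} of a sentence is obtained, as always in predicate logic, by replacing each letter $P(\vec x)$ with an $\Lbf$-formula $C_P(\vec z, \vec x)$, avoiding clashes of variables, and taking the universal closure. Recall that $A \in \SQPL(T)$ means that all substitution instances of $A$ are in $\QPL(T)$.

\begin{lemma}\label{lem:parameter}
$A \in \SQPL(T)$ if and only if $T \vdash \forall z\, A^*$ for every realization $\cdot^*$ with a parameter.
\end{lemma}
\begin{proof}
Given such a realization, $\forall z\,A^*$ is an ordinary realization of the instance in which each $P(\vec x)$ is replaced by a new letter $P'(z, \vec x)$. Conversely, a realization of a substitution instance is provably equivalent to $\forall \vec z\, A^*$, where $P^*$ is the realization of $C_P$. The tuple $\vec z$ can be coded by one variable.
\end{proof}

So $\SQPL(T)$ can also be seen as a fragment of $\QPL(T)$: the one in which all atoms share an outermost, universally quantified variable. This fragment is a copy of the entire language.

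\begin{definition}
An \emph{expansion} of $T$ is a theory $U$ whose description adds further relation symbols and axioms to that of $T$. It is \emph{conservative} if $\PA$ proves that every theorem of $U$ in $\LT$ is a theorem of $T$. It is \emph{eliminable} if $\PA$ proves that every finite set of axioms of $U$ becomes a set of theorems of $T$ under some substitution of $\LT$-formulas for the new symbols.
\end{definition}

Eliminable expansions are conservative, and $T$ is an eliminable expansion of itself.

\begin{definition}[$T^\sharp$, $T^+$]
The expansion $T^\sharp$ has a new unary symbol $N$, the axiom $\exists y\, \neg N(y)$, and the axioms $N(\overline n)$ for all $n$. The expansion $T^+$ has in addition a binary symbol $\Tr$ and, for each $\LT$-formula $\varphi(x)$, the axiom
\[
 \forall x\, \big(\Tr(\gn{\varphi}, x) \leftrightarrow \varphi(x)\big).
\]
\end{definition}

The axioms for $\Tr$ are those of the familiar truth theory $\mathsf{UTB}$ \cite{Halbach}. Both expansions are eliminable. Given finitely many axioms, let $m$ bound the numbers $n$ and $\gn\varphi$ that they involve, and substitute
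\begin{equation}\label{eq:elim}
 N(y) := y \leq \overline m, \qquad
 \Tr(d, x) := \bigvee_{\gn\varphi \leq m} \big(d = \gn\varphi \land \varphi(x)\big).
\end{equation}
The new axioms become provable, and instances of schemata become instances of the same schemata.

\begin{definition}
A sentence $R$ is \emph{instancewise provable} in $T$ if there is a formula $\nu(y)$ such that $T \vdash R \leftrightarrow \forall y\, \nu(y)$ and $T \vdash \forall y\, \Box_T \nu(y)$.
\end{definition}

Taking $\nu := N$, we see that $\bot$ is instancewise provable in $T^\sharp$ and in $T^+$. Our other examples come from reflection. Let $\varphi_0, \varphi_1, \dots$ list the $\LT$-formulas with at most $x$ free, write $\rho(\varphi)$ for $\forall x\,(\Box_T \varphi \to \varphi)$, and put
\[
 R_0 := \top, \qquad R_{n+1} := R_n \land \rho(\varphi_n) \land \rho(\neg R_n).
\]
The $R_n$ axiomatize the uniform reflection schema $\RFN(T)$, and $T \vdash R_{n+1} \to \Diamond_T R_n$.

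\begin{lemma}[Feferman \cite{Feferman}]\label{lem:small}
Each $R_n$ is instancewise provable in $T$.
\end{lemma}
\begin{proof}
The property is preserved by conjunction, so consider $\rho(\varphi)$. It says of all $x$ and $p$ that $\varphi(x)$ holds if $p$ is a proof of $\varphi(\overline x)$. Reason in $\PA$ and fix $x$ and $p$. If $p$ is such a proof, then $T$ proves the consequent of this instance. Otherwise $T$ refutes its antecedent.
\end{proof}

\section{The Quantified Provability Calculus}
\label{sec:calculus}

Let $T[P]$ be the expansion of $T$ by the predicate letters of $\Lbf$, with no new axioms beyond the extended schemata. The language of our calculus is that of $T[P]$ together with the operator $\Box$. A formula is \emph{box-free} if this operator does not occur in it; it may well contain the arithmetical formula $\Box_T$. We write $\boxdot C$ for $C \land \Box C$. If $C$ is box-free and $\delta$ is a list of $\LT$-formulas, one for each predicate letter of $C$, then $C[\delta]$ is the result of substituting them for these letters.

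Let $W(e, y)$ be the usual $\Sigma^0_1$ formula saying that $y$ is in the $e$-th c.e.~set. Codes of tuples, written $\la \dots \ra$, are taken to be positive. For a sentence $A$ of $\Lbf$, let $\Box B_1, \dots, \Box B_r$ be its boxed subformulas, and let $\vec x_i$ list the free variables of $B_i$. Define
\[
 \En_A(e) := \bigwedge_{i=1}^r \forall \vec x_i\, \big(\Box B_i \leftrightarrow W(e, \la i, \vec x_i \ra)\big),
 \qquad
 \Rf_A := \bigwedge_{i=1}^r \forall \vec x_i\, (\Box B_i \to B_i).
\]

\begin{definition}[$\QPC(T)$]
The \emph{Quantified Provability Calculus} over $T$ consists of classical predicate logic with identity, the necessitation rule, and the following axioms:
\begin{enumerate}[label=(A\arabic*)]
 \item\label{ax:gl} $\Box(C \to D) \to (\Box C \to \Box D)$, \ $\Box C \to \Box\Box C$, \ and \ $\Box(\Box C \to C) \to \Box C$;
 \item\label{ax:T} the axioms of $T[P]$, and induction for all formulas;
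 \item\label{ax:lower} $\Box_{T[P]} C \to \Box C$, for box-free $C$;
 \item\label{ax:upper} $\Box C \to \exists \delta\, \Box_T\, C[\delta]$, for box-free $C$;
 \item\label{ax:enum} $\exists e\, \boxdot \En_A(e)$, for each sentence $A$ of $\Lbf$.
\end{enumerate}
The calculus without \ref{ax:enum} is called $\QPC_0(T)$.
\end{definition}

Axiom \ref{ax:lower} says that what can be proved about arbitrary predicates is provable about the given ones. Axiom \ref{ax:upper} says that what is provable about the given predicates is provable about some definable ones. Axiom \ref{ax:enum} says that provability is provably c.e.

For $\varphi \in \LT$, Axioms \ref{ax:lower} and \ref{ax:upper} give $\Box\varphi \leftrightarrow \Box_T\varphi$. Hence $\QPC_0(T)$ proves $\Sigma^0_1$ completeness for $\Box$, and by induction it proves the analogue of \eqref{eq:barcan} for $\Box$.

As an example, let $\alpha$ be a box-free sentence of $\Lbf$ that axiomatizes $\mathsf{ACA}_0$. Then $\PA[P]$ proves $\alpha \to \Con(\alpha)$, by cut elimination and induction, and so it proves $\alpha \to \Con(\PA)$. Thus $\QPC(\PA) \vdash \alpha \to \Diamond\top$. This is a principle of the kind Montagna found outside $\QGL$.

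\begin{theorem}[Arithmetical soundness]\label{thm:sound}
Let $U$ be an eliminable expansion of $T$. Let $\cdot^*$ be a realization in $U$ with a parameter, extended to the language of the calculus by leaving the symbols of $\LT$ fixed. If $\QPC(T) \vdash C$, then $U \vdash C^*$. If the derivation uses \ref{ax:upper} only for $\LT$-formulas, it is enough that $U$ be conservative.
\end{theorem}
\begin{proof}
Predicate logic, necessitation, \ref{ax:gl} and \ref{ax:T} are handled as usual. For \ref{ax:lower} and \ref{ax:upper}, reason in $\PA$ and fix values for $z$ and the free variables of $C$. A $T[P]$-proof of $C$ yields a $U$-proof of $C^*$ when we substitute $P^*(\overline z, \cdot)$ for each letter $P$ of $C$ and $\bot$ for all other letters. A $U$-proof of $C^*$ yields a $T$-proof of some $C[\delta]$ when we eliminate the new symbols from it. For $C \in \LT$, conservativity suffices here.

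For \ref{ax:enum}, the formulas $\Box_U B_i^*$ are $\Sigma^0_1$. By the formalized $s$-$m$-$n$ theorem there is a primitive recursive $f$ such that $\PA \vdash e = f(z) \to \En_A(e)^*$. Necessitation and $\Sigma^0_1$ completeness give
\begin{equation}\label{eq:index}
 \PA \vdash e = f(z) \to (\boxdot \En_A(e))^* .
\end{equation}
Note for later that $f$ can be taken constant if the realization has no parameter.
\end{proof}

In particular, the $\Lbf$-theorems of $\QPC(\PA)$ lie between $\QGL$ and $\QPL(\PA)$. By \cite{Escape}, their strictly positive fragment is $\QRC$.

\section{Realizing an enumeration}
\label{sec:realizing}

Fix a sentence $A$ of $\Lbf$, with $B_1, \dots, B_r$ as above. Put $B_0 := A$, with $\vec x_0$ empty. We think of a number $e$ as a guess at which instances of the $B_i$ are provable. For a subformula $C$ of $A$, let $C^\circ$ be the box-free formula obtained by replacing each outermost $\Box B_i$ with $W(e, \la i, \vec x_i \ra)$.

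Let $W_k(e, y)$ say that $y < k$ and that $y$ enters the $e$-th c.e.~set within $k$ steps. We also allow $k$ to take a suitably coded value $\infty$, with $W_\infty := W$. Define
\[
 \Phi(e, k, t) :=
 \bigwedge_{i=1}^r \forall \vec x_i\, \big(W_k(e, \la i, \vec x_i \ra) \to B_i^\circ\big)
 \ \land\
 \bigwedge_{i=0}^r \forall \vec x_i\, \big(t = \la i, \vec x_i \ra \to \neg B_i^\circ\big).
\]
This says that the instances listed by stage $k$ are true and that the instance $t$ is false. The second part is vacuous for $t = 0$. Note that $\Phi(e, 0, 0)$ is trivially true and that $\Phi(e, 0, \la 0 \ra)$ is equivalent to $\neg A^\circ$.

Now fix a theory $U$, a sentence $R$ of $U$, and a \emph{family} $S$ in $U$, by which we mean a formula $S_P(d, \vec y)$ of $U$ for each predicate letter $P(\vec y)$ of $A$. Write $\Phi[S_d]$ for the result of substituting these formulas for the letters, and let
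\[
 F(e, k, t) := \exists d\ \Phi[S_d](e, k, t).
\]
Let $H(e)$ be the conjunction of the following arithmetical formulas:
\begin{enumerate}[label=(H\arabic*)]
 \item\label{H1} $\forall k{<}\infty\ \Box_U F(e, k, 0)$;
 \item\label{H2} $\Box_U \big(R \to F(e, \infty, 0)\big)$;
 \item\label{H3} $\bigwedge_{i=1}^r \forall \vec x_i\, \forall k{<}\infty\, \big(\Box_U \neg F(e, k, \la i, \vec x_i \ra) \to W(e, \la i, \vec x_i \ra)\big)$.
\end{enumerate}
Thus \ref{H1} says that each finite part of the list can provably be satisfied, and \ref{H3} says that the list contains whatever provably follows from a finite part of it. Finally, put
\[
 \theta(e) := H(e) \land \Box_U H(e) \land F(e, 0, \la 0 \ra).
\]
We call $A$ \emph{de dicto} if all the $B_i$ are sentences.

\begin{theorem}\label{thm:realize}
Suppose that $R$ is instancewise provable in $U$, or that $A$ is de dicto.
\begin{enumerate}[label=(\roman*), nosep]
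 \item If $A \in \SQPL(U)$, then $U \vdash \forall e\, \neg\theta(e)$.
 \item If $A \in \QPL(U)$, then $U \vdash \neg\theta(\overline m)$ for every $m$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section. Let $\nu$ witness that $R$ is instancewise provable; in the de dicto case let $\nu := \top$. By the diagonal lemma there is a formula $\Sel(e, k, t)$ which, provably in $U$, says that $(k, t)$ is the pair given by the first applicable clause below.
\begin{enumerate}[label=(S\arabic*)]
 \item\label{S1} If $\theta(e)$, select $(0, \la 0 \ra)$.
 \item\label{S2} Suppose there are numbers $p$ and $t$ such that $p$ is a $U$-proof of the sentence $\forall k\, \neg\Sel(\overline e, k, \overline t)$ and $F(e, p, t)$ holds. Select $(p, t)$ for the least such $p$, which determines $t$.
 \item\label{S3} If $F(e, \infty, 0)$, select $(\infty, 0)$.
 \item\label{S4} If there is a largest finite $k$ with $F(e, k, 0) \land \forall y{<}k\ \nu(y)$, select $(k, 0)$.
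 \item Otherwise select $(0, 0)$.
\end{enumerate}
Provably in $U$, exactly one pair is selected for each $e$, and it satisfies $F(e, k, t)$. We define a realization $\cdot^\#$ with parameter $e$ by letting $P^\#(e, \vec y)$ say:
\[
 S_P(d, \vec y) \text{ holds for the least $d$ with } \Phi[S_d](e, k, t), \text{ where } \Sel(e, k, t).
\]
Let $C^\bullet$ and $\Phi^\bullet$ be the results of substituting the $P^\#$ for the letters in $C^\circ$ and $\Phi$. Then
\begin{equation}\label{eq:sel}
 U \vdash \Sel(e, k, t) \to \Phi^\bullet(e, k, t).
\end{equation}

\begin{lemma}\label{lem:late}
$U \vdash \Box_U \big(\text{if the pair $(k,t)$ for $e$ is selected by \ref{S2}, then $k > m$}\big)$, with $e$ and $m$ free.
\end{lemma}
\begin{proof}
Reason in $U$. By \eqref{eq:barcan}, it suffices to show for each $p$ that $U$ proves that \ref{S2} does not select a pair with first component $p$. If $p$ is not a proof of a sentence of the form $\forall k\, \neg\Sel(\overline e, k, \overline t)$, this follows by $\Sigma^0_1$ completeness. Suppose that $p$ is a proof of this sentence for some $t$. Then $U$ proves that such a selection would imply $\Sel(\overline e, \overline p, \overline t)$. But $U$ refutes $\Sel(\overline e, \overline p, \overline t)$, by means of $p$ itself.
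\end{proof}

\begin{lemma}[Truth Lemma]\label{lem:truth}
For $1 \leq i \leq r$,
\[
 U \vdash H(e) \land \Box_U \neg\theta(e) \to \big(\Box_U B_i^\bullet \leftrightarrow W(e, \la i, \vec x_i \ra)\big).
\]
\end{lemma}
\begin{proof}
Reason in $U$, assume $H(e)$ and $\Box_U \neg\theta(e)$, and put $s := \la i, \vec x_i \ra$.

$(\leftarrow)$ Choose a finite $m$ with $W_m(e, s)$. Under $\Box_U$ we have the following facts:
\[
 W_m(e, s), \quad \neg\theta(e), \quad F(e, m, 0), \quad R \to F(e, \infty, 0), \quad \forall y{<}m\ \nu(y).
\]
The last three come from \ref{H1}, \ref{H2} and \eqref{eq:barcan}. We argue under the box that the selected pair $(k, t)$ has $k \geq m$. Clause \ref{S1} does not apply. If \ref{S2} applies we use Lemma~\ref{lem:late}, and if \ref{S3} applies then $k = \infty$.

Otherwise $\neg F(e, \infty, 0)$. Consider the set of finite $k$ with $F(e, k, 0) \land \forall y{<}k\ \nu(y)$. It contains $m$. It is bounded, because $\neg R$ holds and so $\nu$ has a counterexample. In the de dicto case it is bounded for another reason: only the $r$ codes $\la 1 \ra, \dots, \la r \ra$ matter, so $F(e, k, 0)$ is equivalent to $F(e, \infty, 0)$ for all large $k$. Hence \ref{S4} selects some $k \geq m$.

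In every case $W_k(e, s)$ holds, and \eqref{eq:sel} gives $B_i^\bullet$. This proves $\Box_U B_i^\bullet$.

$(\to)$ Assume $\Box_U B_i^\bullet$. By \eqref{eq:sel}, $\Sel(e, k, s)$ provably implies $\neg B_i^\bullet$. So there is a $U$-proof $p$ of $\forall k\, \neg\Sel(\overline e, k, \overline s)$. Argue under the box. If $F(e, p, s)$ held, then, since $\neg\theta(e)$, clause \ref{S2} would select a pair with $k \leq p$. This contradicts Lemma~\ref{lem:late}. We have shown $\Box_U \neg F(e, p, s)$, and \ref{H3} gives $W(e, s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
Let $G(e) := H(e) \land \Box_U H(e) \land \Box_U \neg\theta(e)$, so that $U \vdash G \to \Box_U G$. We show by induction on the subformulas $C$ of $A$ that
\[
 U \vdash G \to (C^\# \leftrightarrow C^\bullet).
\]
Atoms, connectives and quantifiers are immediate. For $C = \Box B_i$, the induction hypothesis and $G \to \Box_U G$ give $G \to (\Box_U B_i^\# \leftrightarrow \Box_U B_i^\bullet)$. Since $C^\bullet$ is $W(e, \la i, \vec x_i \ra)$, Lemma~\ref{lem:truth} completes this case.

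By \ref{S1} and \eqref{eq:sel}, $\theta(e)$ implies $\neg A^\bullet$. Therefore
\[
 U \vdash \theta(e) \land \Box_U \neg\theta(e) \to \neg A^\#(e).
\]
If $A \in \SQPL(U)$, then $U \vdash A^\#(e)$ by Lemma~\ref{lem:parameter}. Thus $U \vdash \Box_U \neg\theta(e) \to \neg\theta(e)$, and Löb's rule gives (i). For (ii), put $\overline m$ for $e$. This turns $\cdot^\#$ into a realization without parameter, and the same argument applies.
\end{proof}

\section{Arithmetical completeness}
\label{sec:completeness}

It remains to turn a refutation of $\theta$ into a derivation of $A$. We write $u$ for the triple $(e, k, t)$.

\begin{definition}
A family $S$ in a conservative expansion $U$ of $T$ is \emph{adequate} for $A$ if:
\begin{enumerate}[label=(F\arabic*)]
 \item\label{F1} $\QPC_0(T) \vdash \Box(R \to \Phi(u)) \to \Box_U (R \to F(u))$ for each $\LT$-sentence $R$;
 \item\label{F2} $\QPC_0(T) \vdash \Box_U \neg F(u) \to \Box \neg\Phi(u)$;
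 \item\label{F3} if $\chi$ is arithmetical and $U \vdash \chi(u) \to \neg F(u)$, then $T[P] \vdash \chi(u) \to \neg\Phi(u)$.
\end{enumerate}
\end{definition}

For an $\LT$-sentence $R$, define
\[
 \Gamma_R(e) := \En_A(e) \land (R \to \Rf_A).
\]
Note that $\Gamma_\bot$ is equivalent to $\En_A$.

\begin{lemma}\label{lem:transfer}
Let $S$ be adequate for $A$, let $R$ be an $\LT$-sentence, and let $\theta$ be defined from $U$, $S$ and $R$.
\begin{enumerate}[label=(\roman*), nosep]
 \item If $U \vdash \forall e\, \neg\theta(e)$, then $\QPC_0(T) \vdash \exists e\, \boxdot\Gamma_R(e) \to A$.
 \item If $U \vdash \neg\theta(\overline m)$, then $\QPC_0(T) \vdash \boxdot\Gamma_R(\overline m) \to A$.
\end{enumerate}
\end{lemma}
\begin{proof}
By predicate logic, $\En_A(e)$ implies $C \leftrightarrow C^\circ$ for every subformula $C$ of $A$. We first reason in $\QPC_0(T)$, assume $\boxdot\Gamma_R(e)$, and derive $H(e)$. Using the previous remark under the box, we have
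\begin{equation}\label{eq:circ}
 W(e, \la i, \vec x_i \ra) \leftrightarrow \Box B_i^\circ \qquad (1 \leq i \leq r).
\end{equation}

For \ref{H1}, fix a finite $k$ and $1 \leq i \leq r$. For each $y < k$ we have
\[
 \Box\, \forall \vec x_i\, \big(y = \la i, \vec x_i \ra \land W_k(e, y) \to B_i^\circ\big).
\]
Indeed, if $y$ has the form $\la i, \vec a \ra$ and $W_k(e, y)$ holds, this follows from \eqref{eq:circ} and $\Box\,(y = \la i, \vec a \ra)$. If not, the antecedent is refuted under the box by $\Sigma^0_1$ completeness. The analogue of \eqref{eq:barcan} now gives $\Box \Phi(e, k, 0)$. Then \ref{F1}, with $\top$ for $R$, gives $\Box_U F(e, k, 0)$.

For \ref{H2}, note that $\Gamma_R(e)$ implies $R \to \Phi(e, \infty, 0)$. So this implication holds under $\Box$, and \ref{F1} applies.

For \ref{H3}, suppose $\Box_U \neg F(e, k, \la i, \vec x_i \ra)$ with $k$ finite. By \ref{F2} we get $\Box \neg\Phi(e, k, \la i, \vec x_i \ra)$. Together with $\Box\Phi(e, k, 0)$, this yields $\Box B_i^\circ$. Hence $W(e, \la i, \vec x_i \ra)$ by \eqref{eq:circ}.

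We have derived $\boxdot\Gamma_R(e) \to H(e)$. Necessitation and \ref{ax:gl} give $\boxdot\Gamma_R(e) \to \Box H(e)$. As $H$ is arithmetical, $\Box H$ implies $\Box_T H$ and thus $\Box_U H$. Therefore
\[
 \QPC_0(T) \vdash \boxdot\Gamma_R(e) \to H(e) \land \Box_U H(e).
\]
In case (i), $U$ proves $H(e) \land \Box_U H(e) \to \neg F(e, 0, \la 0 \ra)$. By \ref{F3}, $T[P]$ proves $H(e) \land \Box_U H(e) \to A^\circ$. Since $\En_A(e)$ implies $A \leftrightarrow A^\circ$, we are done. Case (ii) is the same, with $e = \overline m$ included in $\chi$.
\end{proof}

The uniform Tarski biconditionals provide an adequate family for every $A$. They are strong enough to make each definable relation a member of the family, and weak enough to say nothing about its other members.

\begin{lemma}\label{lem:Tr}
Let $P_1, \dots, P_l$ be the letters of $A$. The family $S_{P_j}(d, \vec y) := \Tr(d, \la j, \vec y \ra)$ in $T^+$ is adequate for $A$.
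\end{lemma}
\begin{proof}
For \ref{F1}, reason in $\QPC_0(T)$ and assume $\Box(R \to \Phi(u))$. By \ref{ax:upper} there is a list $\delta$ with $\Box_T (R \to \Phi[\delta](u))$. Form the $\LT$-formula
\[
 \varphi(x) := \bigvee_j \exists \vec y\, \big(x = \la j, \vec y \ra \land \delta_j(\vec y)\big).
\]
Then $T^+$ proves $S_{P_j}(\gn\varphi, \vec y) \leftrightarrow \delta_j(\vec y)$ for each $j$. So it proves $R \to F(\overline u)$, with witness $d = \gn\varphi$.

For \ref{F2} and \ref{F3}, consider any $T^+$-proof and choose $m$ for its axioms as in \eqref{eq:elim}. Apply the substitution \eqref{eq:elim}, but add to the definition of $\Tr(d, x)$ the disjunct
\[
 d = \overline{m+1} \ \land\ \bigvee_j \exists \vec y\, \big(x = \la j, \vec y \ra \land P_j(\vec y)\big).
\]
The axioms used in the proof become theorems of $T[P]$, and arithmetical formulas are unchanged. The formula $\neg F(u)$ becomes one that implies $\neg\Phi(u)$, as we see by taking $d = m+1$. This proves \ref{F3}. Formalized in $\PA$, the same transformation shows $\Box_{T^+} \neg F(u) \to \Box_{T[P]} \neg\Phi(u)$, and \ref{F2} follows by \ref{ax:lower}.
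\end{proof}

We can now prove the Main Theorem, for any theory in the sense of Section~\ref{sec:theories}.

\begin{theorem}[Arithmetical completeness]\label{thm:main}
For every theory $T$,
\[
 \{A \in \Lbf \mid \QPC(T) \vdash A\} \ =\ \bigcap_U \SQPL(U) \ =\ \SQPL(T^+),
\]
where $A$ ranges over sentences and $U$ over the eliminable expansions of $T$. In particular, this set is c.e.
\end{theorem}
\begin{proof}
The first set is included in the second by Theorem~\ref{thm:sound} and Lemma~\ref{lem:parameter}. The second is included in the third because $T^+$ is eliminable.

Let $A \in \SQPL(T^+)$. Take $U := T^+$, the family of Lemma~\ref{lem:Tr}, and $R := \bot$, which is instancewise provable in $T^+$. By Theorem~\ref{thm:realize}, $T^+ \vdash \forall e\, \neg\theta(e)$. By Lemma~\ref{lem:transfer}, $\QPC_0(T) \vdash \exists e\, \boxdot\En_A(e) \to A$. Axiom \ref{ax:enum} now gives $\QPC(T) \vdash A$.
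\end{proof}

\section{Completeness without a truth predicate}
\label{sec:notruth}

A sentence $A$ is \emph{monodic} if each $B_i$ has at most one free variable. We call $A$ \emph{tame over $T$} if $A$ is monodic or the base theory of $T$ is $\Zt$ or $\ZF$. Thus over those two base theories every sentence is tame. For tame sentences, $T$ can define an adequate family by itself.

\begin{lemma}\label{lem:solution}
If $A$ is tame over $T$, there is a family $S$ in $T$ such that $T[P] \vdash \Phi(u) \to \Phi[S_u](u)$.
\end{lemma}
\begin{proof}
Suppose first that the base theory is $\Zt$ or $\ZF$. The formula $\Phi$ is arithmetical in the predicate letters. By Kleene's normal form theorem \cite[Section~V.1]{Simpson} there is a tree of finite sequences of numbers, uniformly in $u$, whose infinite paths code the tuples of relations satisfying $\Phi(u)$ together with Skolem functions. If the tree has a path, it has a leftmost one: at each node take the least successor that lies on a path. Let $S_u$ define the relations coded by that path. If $\Phi(u)$ holds, then by comprehension the predicate letters define sets, so the tree has a path and $\Phi[S_u](u)$ holds.

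Suppose now that $A$ is monodic. Each of the arithmetical formulas $W(e, \la i, \vec x_i \ra)$, $W_k(e, \la i, \vec x_i \ra)$ and $t = \la i, \vec x_i \ra$ has at most one free variable besides $u$. After adding dummy quantifiers, $\Phi$ therefore results from a first-order sentence $\Psi(\vec P, Q_1, \dots, Q_s)$, with the $Q_j$ unary, by substituting arithmetical formulas $q_j(u, x)$ for the $Q_j$.

Reason in $T[P]$. The $q_j$ divide the numbers into $2^s$ \emph{colors}. Let $\kappa_c \leq \infty$ be the number of elements of color $c$. Let $\Delta_u$ be the first-order theory with identity that has constants $a_{c,n}$ for $n < \kappa_c$ and the following axioms:
\begin{itemize}[nosep]
 \item $\Psi$;
 \item the constants are distinct, and $a_{c,n}$ has color $c$ with respect to the $Q_j$;
 \item for each $c$ with $\kappa_c$ finite, every element of color $c$ is one of the $a_{c,n}$.
\end{itemize}
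Assume $\Phi(u)$. Then the numbers satisfy these axioms, if we read $Q_j$ as $q_j$ and $a_{c,n}$ as the $n$-th number of color $c$. The formulas in a cut-free refutation of $\Delta_u$ have quantifier depth below a fixed standard bound. Truth for such formulas is definable, so by induction there is no such refutation. By formalized cut elimination, $\Delta_u$ is consistent.

The arithmetized completeness theorem \cite{HP} now gives a countable model of $\Delta_u$ that is arithmetically definable, uniformly in $u$. In it, color $c$ has exactly $\kappa_c$ elements. Matching the elements of each color in increasing order gives a color-preserving bijection between the numbers and the model. Let $S_u$ define the relations obtained by pulling back the interpretations of $\vec P$ along this bijection. Then $\Phi[S_u](u)$ holds.
\end{proof}

For this family, $F$ is an $\LT$-formula and $T[P] \vdash \Phi \to F$. It is adequate for $A$ in every conservative expansion $U$. Indeed, $\Box(R \to \Phi)$ implies $\Box(R \to F)$, hence $\Box_T(R \to F)$, hence $\Box_U(R \to F)$. Likewise $\Box_U \neg F$ implies $\Box_T \neg F$, hence $\Box \neg F$, hence $\Box \neg\Phi$. Condition \ref{F3} follows from conservativity. Here, as in the proof of Lemma~\ref{lem:transfer}, Axiom \ref{ax:upper} is used only for $\LT$-formulas.

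\begin{theorem}\label{thm:omega}
Let $A$ be tame over $T$.
\begin{enumerate}[label=(\roman*)]
 \item $\QPC(T) \vdash A$ if and only if $A \in \SQPL(T^\sharp)$, if and only if $A \in \SQPL(U)$ for every conservative expansion $U$ of $T$.
 \item $A \in \SQPL(T)$ if and only if for all $n$,
 \[ \QPC_0(T) \vdash \exists e\, \boxdot\big(\En_A(e) \land (R_n \to \Rf_A)\big) \to A. \]
 \item $A \in \QPL(T)$ if and only if for all $m$ and $n$,
 \[ \QPC_0(T) \vdash \boxdot\big(\En_A(\overline m) \land (R_n \to \Rf_A)\big) \to A. \]
\end{enumerate}
\end{theorem}
\begin{proof}
We use the family of Lemma~\ref{lem:solution} throughout.

(i) The first and the third condition each imply the second. Suppose $A \in \SQPL(T^\sharp)$. Theorem~\ref{thm:realize} and Lemma~\ref{lem:transfer}, with $U := T^\sharp$ and $R := \bot$, give a derivation of $A$ in $\QPC(T)$ that uses \ref{ax:upper} only for $\LT$-formulas. The third condition then follows from Theorem~\ref{thm:sound}.

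(ii) and (iii) From left to right, apply Theorem~\ref{thm:realize} and Lemma~\ref{lem:transfer} with $U := T$ and $R := R_n$, as Lemma~\ref{lem:small} allows. For the converse, let $\cdot^*$ be a realization in $T$, with or without a parameter. By coding tuples, there is $n$ such that $T \vdash R_n \to \Rf_A^*$. With \eqref{eq:index}, this gives $T \vdash e = f(z) \to (\boxdot\Gamma_{R_n}(e))^*$, where $f$ is a constant $m$ if there is no parameter. Theorem~\ref{thm:sound} now yields $T \vdash A^*$.
\end{proof}

Part (iii) says that the quantified provability principles of $\ZFC$ rest on just two facts beyond $\QPC_0(\ZFC)$. The provable instances of a formula are enumerated by \emph{some} program, and reflection for a formula follows from \emph{some} finite part of $\RFN(\ZFC)$. Closure under substitution turns the first ``some'' into a quantifier of the calculus. The next corollary gives cases in which the second disappears.

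\begin{corollary}\label{cor:cases}
We have $A \in \SQPL(T)$ if and only if $\QPC(T) \vdash A$, in each of the following cases:
\begin{enumerate}[label=(\roman*), nosep]
 \item $A$ is de dicto;
 \item $A$ is tame over $T$ and has the form $\Box^n \bot \to A'$;
 \item $A$ is tame over $T$, and $T + \RFN(T)$ is inconsistent.
\end{enumerate}
\end{corollary}
\begin{proof}
By soundness, we need only consider $A \in \SQPL(T)$. In case (i), $A$ is monodic, so we can apply Theorem~\ref{thm:realize} and Lemma~\ref{lem:transfer} with $U := T$ and $R := \bot$. In case (ii), induction on $n$ shows $T \vdash R_n \to \neg\Box_T^n \bot$. So the calculus proves $\Box^n \bot \to \boxdot \neg R_n$, and Theorem~\ref{thm:omega}(ii) together with \ref{ax:enum} gives $A$. In case (iii), some $\neg R_n$ is a theorem of $T$, and we conclude in the same way.
\end{proof}

For an example of (iii), let $\rho$ be the instance of $\RFN(\ZFC)$ for the formula ``$x$ is a true sentence of second-order arithmetic'', and let $T := \ZFC + \neg\rho$. Since $\RFN(T)$ implies $\rho$, the whole of $\SQPL(T)$ is c.e. If $T$ proves a sentence $\varphi$ of second-order arithmetic, then $\ZFC \vdash \neg\varphi \to \rho$. So $\ZFC \vdash \Box_{\ZFC}\varphi \to \varphi$, and $\ZFC \vdash \varphi$ by Löb's Theorem.

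\begin{corollary}
$\QPL(\ZF) = \QPL(\ZFC) = \QPL(\ZFC + \CH) = \QPL(\ZFC + \neg\CH)$.
\end{corollary}
\begin{proof}
For each of these theories $T$, let $\theta^T_n$ be the formula $\theta$ defined from $T$, its $n$-th reflection sentence $R^T_n$, and the leftmost path family. By the proof of Theorem~\ref{thm:omega}(iii), $A \in \QPL(T)$ if and only if $T$ refutes all the sentences $\theta^T_n(\overline m)$. The formula $F$ does not depend on $T$. It says that $\Phi$ has a solution, so $F$ and $\theta^T_n$ are $\Sigma^1_1$.

Let $T$ be one of the three extensions of $\ZF$. Let $\varphi^j$ say that $\varphi$ holds in $L$ or, for $\ZFC + \neg\CH$, that $\varphi$ is forced over $L$ by the usual Cohen forcing. Verifiably in $\PA$, if $T \vdash \varphi$ then $\ZF \vdash \varphi^j$. By $\Sigma^1_1$ absoluteness, $T$ and $\ZF$ verifiably have the same $\Sigma^1_1$ and $\Pi^1_1$ theorems. In particular, their versions of \ref{H1} and of \ref{H3} are equivalent.

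As for \ref{H2}, each $R^{\ZF}_n$ follows from some $R^T_{n'}$. Conversely, each $(R^T_n)^j$ follows in $\ZF$ from some $R^{\ZF}_{n'}$, because $\Box_T \varphi(x)$ implies $\Box_{\ZF}\, \varphi^j(x)$ and arithmetic is absolute. Hence, in $\ZF$, each $\theta^{\ZF}_n$ implies some $\theta^T_{n'}$, and each $\theta^T_n$ implies some $\theta^{\ZF}_{n'}$. Since the two theories have the same $\Pi^1_1$ theorems, the result follows.
\end{proof}

\section{The limits of the escape}
\label{sec:limits}

We now show that the hypotheses of the previous sections are needed. The sets $\QPL(T)$ and $\SQPL(T)$ are $\Pi^0_2$ by definition, so only hardness has to be proved. Fix a $\Pi^0_2$ complete set $X = \{a \mid \forall n\, \exists w\, D(a, n, w)\}$, with $D$ primitive recursive. The following is Shepherdson's construction \cite{Shepherdson}.

\begin{lemma}\label{lem:gamma}
Let $V_0, V_1, \dots$ be a primitive recursive sequence of consistent theories. There is a $\Sigma^0_1$ formula $\gamma(a, n)$, provably downward closed in $n$, such that:
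\begin{itemize}[nosep]
 \item if $a \in X$, then $\PA \vdash \gamma(\overline a, \overline n)$ for all $n$;
 \item if $a \notin X$, then $V_n \nvdash \gamma(\overline a, \overline n)$ for some $n$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\gamma_0(a, n)$ say that there is $w$ with $D(a, n, w)$ such that no $p \leq w$ is a $V_n$-proof of $\gamma_0(\overline a, \overline n)$. Suppose that $p$ is such a proof and that no $w < p$ satisfies $D(a, n, w)$. Then $\PA$ refutes $\gamma_0(\overline a, \overline n)$, contradicting the consistency of $V_n$. So $\gamma_0(\overline a, \overline n)$ is true if some $w$ satisfies $D(a, n, w)$, and unprovable in $V_n$ if none does. Take $\gamma(a, n) := \forall m{\leq}n\ \gamma_0(a, m)$.
\end{proof}

We copy the language of arithmetic into $\Lbf$, using predicate letters for its operations. Among them are $\approx$ for equality, $Z$ for zero, $\mathit{Suc}$ for the graph of successor, and $E(b, v)$ for ``the $v$-th bit of $b$ is $1$''. Write $\widehat\varphi$ for the copy of $\varphi$. Let $\Ar$ be the copy of a finite axiomatization of $\mathrm{I}\Sigma_1$, including the equality axioms and the definition of $E$. The \emph{natural} realization gives these letters their intended meaning.

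Under any realization, with or without a parameter, say that $v$ \emph{represents} $m$ if there is a sequence $v_0, \dots, v_m = v$ with $Z^*(v_0)$ and $\mathit{Suc}^*(v_j, v_{j+1})$ for $j < m$. Since $T$ has full induction, it proves the following (cf.~\cite[Chapter~17]{Boolos}). If $\Ar^*$ holds, then representation embeds the numbers onto an initial segment of the realized structure modulo $\approx^*$. In particular, $T \vdash \Ar^* \land \widehat\pi^{\,*} \to \pi$ for each $\Pi^0_1$ sentence $\pi$.

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
Let $T$ be any theory. If $T + \RFN(T)$ is inconsistent, then the tame sentences in $\SQPL(T)$ form a c.e.~set. If $T + \RFN(T)$ is consistent, then already the monodic sentences in $\SQPL(T)$ form a $\Pi^0_2$ complete set.
\end{theorem}
\begin{proof}
The first claim is Corollary~\ref{cor:cases}(iii). For the second, let the $\Pi^0_1$ formula $c(n)$ say that $T + R_n$ is consistent, and put
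\[
 V_n := T + \{c(\overline m) \mid m < n\} + \neg c(\overline n).
\]
The theory $V_0$ is consistent by Gödel's second theorem. Suppose that $V_{n+1}$ is inconsistent. Since $c(\overline n)$ implies $c(\overline m)$ for $m < n$, the theory $T + c(\overline n)$ proves $\Diamond_T R_{n+1}$. As $R_{n+1}$ implies $c(\overline n)$, this theory proves its own consistency. But it is included in the consistent theory $T + R_{n+1}$, which is impossible. So all the $V_n$ are consistent.

Take $\gamma$ from Lemma~\ref{lem:gamma}. Let $\pi_a$ be a $\Pi^0_1$ form of $\forall n\,(\gamma(\overline a, n) \to c(n))$, let $K$ be a new unary letter, and consider the monodic sentence
\[
 A_a := \Ar \land \widehat{\pi_a} \to \Diamond\, \forall x\, (\Box K(x) \to K(x)).
\]
Suppose $a \in X$, and fix a realization with a parameter. Some $R_n$ implies $\forall z\, \forall x\, (\Box_T K^* \to K^*)$. In $T$, the antecedent of $A_a^*$ implies $\pi_a$, hence $c(\overline n)$, hence the consequent. So $A_a \in \SQPL(T)$.

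Suppose $a \notin X$, and choose $n$ such that $V_n + \neg\gamma(\overline a, \overline n)$ is consistent. This theory proves $\pi_a \land \neg c(\overline n)$. Extend the natural realization by $K^* := \nu$, where $\nu$ witnesses that $R_n$ is instancewise provable. Then $\forall x\,(\Box_T \nu \to \nu)$ provably implies $R_n$, so $A_a^*$ implies $\pi_a \to c(\overline n)$. Hence $T \nvdash A_a^*$.
\end{proof}

If $T$ refutes some $R_n$, then $T$ is $\omega$-inconsistent, by the proof of Lemma~\ref{lem:small}. So every $\omega$-consistent theory falls on the $\Pi^0_2$ complete side.

For the remaining results we need a version of Artemov's lemma \cite{Artemov} that allows parameters. Let $\Std$ be the conjunction of $\boxdot\Ar$, $\Diamond\top$, and the universal closures of $C \to \Box C$ for $C$ among $Z(v)$, $\mathit{Suc}(v, v')$, $E(b, v)$ and $\neg E(b, v)$.

\begin{lemma}\label{lem:std}
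For any realization with a parameter, $T$ proves that $\Std^*$ implies the following:
\begin{enumerate}[label=(\roman*), nosep]
 \item if $v$ represents $m$, then $\Box_T (v \text{ represents } m)$;
 \item every $v$ represents a number, so the realized structure is isomorphic to the numbers.
\end{enumerate}
\end{lemma}
\begin{proof}
Reason in $T$ and assume $\Std^*$. Part (i) follows by induction on $m$. For (ii), let $Y_b$ be the class of those $m$ that have a representative $v$ with $E^*(b, v)$. By (i), the conditions on $E$, and $\Box_T \Ar^*$, we have
\[
 m \in Y_b \to \Box_T (m \in Y_b) \qquad\text{and}\qquad m \notin Y_b \to \Box_T (m \notin Y_b).
\]
Since $T$ is consistent, searching for these proofs decides $Y_b$. So each $Y_b$ is computable.

Fix the usual pair of disjoint, computably inseparable c.e.~sets. Suppose some $v$ lies above the embedded numbers. By $\mathrm{I}\Sigma_1$ in the realized structure, some $b$ codes the elements below $v$ that enter the first set within $v$ steps. Since the embedding preserves $\Sigma^0_1$ facts, $Y_b$ separates the two sets. This is a contradiction.
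\end{proof}

\begin{theorem}\label{thm:both}
Suppose that $T + \Con(T)$ is consistent.
\begin{enumerate}[label=(\roman*)]
 \item The intersection of the $\QPL(U)$, for $U$ an eliminable expansion of $T$, is $\Pi^0_2$ hard.
 \item $\QPL(T)$ is not closed under substitution.
 \item If $\LT$ is the language of arithmetic, then $\SQPL(T)$ is $\Pi^0_2$ complete, already for sentences with at most two free variables under each box.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $\gamma$ from Lemma~\ref{lem:gamma} with every $V_n$ equal to $V := T + \Con(T)$. Note that $V$ proves the natural realization of $\Std$.

(i) Let $\psi_a(m)$ say that $m$ is the output of some program $j$ with $\gamma(\overline a, j)$. Let $A_a$ be
\[
 \Std \land \forall v\,(K(v) \to \Box K(v)) \land \Box\, \forall v, v'\,(K(v) \land K(v') \to v \approx v')
 \ \to\ \forall v\,(K(v) \to \widehat{\psi_a}(v)).
\]
Suppose $a \in X$, and fix a realization without parameter in any theory $U$. Let $j$ be a program that searches for $m$, $v$ and a $U$-proof of ``$\overline v$ represents $\overline m$ and $K^*(\overline v)$'', and then outputs $m$. This $j$ is a standard number, so $\PA \vdash \gamma(\overline a, \overline j)$.

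Reason in $U$, and assume the antecedent of $A_a^*$ and $K^*(v)$. By Lemma~\ref{lem:std}, $v$ represents some $m$ and the search succeeds, say with $m'$ and $v'$. Under the box we get $v \approx^* v'$ and hence $m = m'$. By consistency, $m = m'$. So $\psi_a(m)$ holds, and the isomorphism transfers this to $v$. Thus $A_a \in \QPL(U)$.

Conversely, suppose $A_a \in \QPL(T)$. The natural realization with $K^*(v) := (v = \overline m)$ gives $V \vdash \psi_a(\overline m)$, for every $m$. Among programs with $n+1$ different outputs, one has an index that is at least $n$. So $V \vdash \gamma(\overline a, \overline n)$ for all $n$, and $a \in X$.

(ii) If $A_a \in \SQPL(T)$, we may take $K^*(v) := (v = z)$, and the same counting argument, carried out in $V$, gives $V \vdash \forall n\, \gamma(\overline a, n)$. So if $\QPL(T) = \SQPL(T)$, then $X$ is the c.e.~set $\{a \mid V \vdash \forall n\, \gamma(\overline a, n)\}$, which is absurd.

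(iii) Take a new binary letter $\mathit{Sat}$. Let the box-free formula $\Tar(v)$ say that $\mathit{Sat}$ respects $\approx$ and obeys Tarski's clauses for all arithmetical formulas with Gödel number at most $v$. Put
\[
 A'_a := \Std \to \forall v\, \big(\Tar(v) \to \widehat\gamma(\overline a, v)\big).
\]
Suppose $a \in X$, and fix a realization with parameter $z$. Pulling $\mathit{Sat}^*$ back along representation gives an arithmetical formula $\sigma(z, y, s)$. Choose $\lambda(z)$ such that $T \vdash \lambda(z) \leftrightarrow \neg\sigma(z, \gn\lambda, \la z \ra)$. Reason in $T$, assume $\Std^*$ and $\Tar^*(v)$, and let $v$ represent $m$. If $m \geq \gn\lambda$, Tarski's clauses give $\lambda(z) \leftrightarrow \sigma(z, \gn\lambda, \la z \ra)$, a contradiction. So $m$ is below the standard number $\gn\lambda$, and $\gamma(\overline a, m)$ holds. Thus $A'_a \in \SQPL(T)$.

Conversely, suppose $A'_a \in \SQPL(T)$, and fix $n$. Extend the natural realization by a definition of satisfaction for the finitely many formulas with Gödel number at most $n$. This gives $V \vdash \gamma(\overline a, \overline n)$. Since $n$ was arbitrary, $a \in X$.
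\end{proof}

Part (iii) shows that, for theories in the language of arithmetic, the c.e.~half of Theorem~\ref{thm:dichotomy} does not extend from one free variable under the box to two.

\section{Future work}
\label{sec:future}

The calculus $\QPC(T)$ uses the language of $T$ as auxiliary vocabulary. Its $\Lbf$-theorems have a computable axiomatization within $\Lbf$ by Craig's trick, but we do not know a natural one. It would also be useful to know whether the calculus has a proof theory from which decidable fragments such as $\QRC$ can be read off.

For tame sentences, eliminable and conservative expansions validate the same principles. We have not determined what happens with arbitrary sentences over the conservative expansions of $\PA$.

Our construction uses the least number principle for formulas of unbounded complexity. We therefore leave open the case of $\mathrm{I}\Sigma_1$, which \cite{Escape} covers for strictly positive formulas, and the case of Heyting Arithmetic.

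Finally, one may ask for a polymodal version of Theorem~\ref{thm:main}, with modalities for the higher reflection principles used in ordinal analysis.

\end{document}
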